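# On Gallai's Conjecture for sparse graphs and for graphs with large minimum degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gallai conjectured that the edge set of a connected graph on $n$ vertices can be partitioned into at most $\lceil n/2\rceil$ paths. Botler, Sambinelli, Coelho and Lee proved this for graphs with treewidth at most $3$, and their result was later extended to $3$-degenerate graphs and to $K_5$-minor-free graphs. We prove the conjecture for every connected graph in which each subgraph on $t\ge 3$ vertices has at most $3t-5$ edges. In fact, $\lfloor n/2\rfloor$ paths suffice unless the graph is $K_3$, $K_5$ or $K_5-e$. This contains the three results above, gives a short proof of the planar case, and settles the conjecture for graphs with no subdivision of $K_5$. We also show that every graph with minimum degree $\delta\geq 1$ can be decomposed into at most $n/2+(1+\sqrt2)\,n/\sqrt{\delta}$ paths.

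## 1 Introduction

Our graphs are finite and simple. A *decomposition* of a graph $G$ is a family of subgraphs whose edge sets partition $E(G)$. The *path number* $\mathrm{pn}(G)$ is the least size of a decomposition of $G$ into paths. We study the following conjecture (see [7]).

**Conjecture 1 (Gallai).** *Every connected graph $G$ with $n$ vertices satisfies $\mathrm{pn}(G)\le\lceil n/2\rceil$.*

It is expected that $\lfloor n/2\rfloor$ paths suffice whenever $G$ has at most $(n-1)\lfloor n/2\rfloor$ edges [2, 3]. The first results concern the parity of the degrees, and we use two of them.

**Theorem 1.1 (Lovász [7]).** *If all $n$ vertices of $G$ have odd degree, then $\mathrm{pn}(G)=n/2$.*

**Theorem 1.2 (Pyber [11]).** *If $G$ has $n$ vertices and each of its cycles passes through a vertex of odd degree, then $\mathrm{pn}(G)\le\lfloor n/2\rfloor$.*

Botler, Sambinelli, Coelho and Lee [3] showed that a connected graph with treewidth at most $3$ has path number at most $\lfloor n/2\rfloor$ unless it is $K_3$ or $K_5^-$, the complete graph $K_5$ minus an edge. The same conclusion was obtained for planar graphs by Blanché, Bonamy and Bonichon [1]. Zhang, Liu and Hong proved it for $3$-degenerate graphs [13] and, building on [1], for $K_5$-minor-free graphs [14]. Conjecture 1 also holds for treewidth at most $4$ [8] and for maximum degree at most $5$ [2].

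For arbitrary graphs, Dean and Kouider [4] proved that $\mathrm{pn}(G)\le 2n/3$, improving a bound of Donald [5]. Girão, Granet, Kühn and Osthus [6] obtained the bound $n/2+o(n)$ when the minimum degree is linear in $n$.

The proofs in [1, 3, 14] rest on reductions at vertices of small degree. We use a counting argument instead. A minimal counterexample has a decomposition into at most $\lfloor n/2\rfloor$ paths and cycles, with few cycles. If $C$ is one of these cycles, then either $C$ can be absorbed by another element of the decomposition, or every element that meets $C$ uses at least four chords of $C$. In a sparse graph the second alternative leaves room for few such elements. Deleting them together with $C$ isolates all the vertices of $C$ at a small cost. This gives, up to a boundary case, a *reducing subgraph* in the sense of [3].

Call a graph *sparse* if each of its subgraphs on $t\ge3$ vertices has at most $3t-5$ edges. We obtain two results.

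- Every connected sparse graph other than $K_3$, $K_5$ and $K_5^-$ has path number at most $\lfloor n/2\rfloor$ (Theorem 3.1). This extends the theorems on Gallai's Conjecture for treewidth at most $3$, planar, $3$-degenerate and $K_5$-minor-free graphs, and its proof uses none of them.
- Every graph with minimum degree $\delta\ge1$ has path number at most $n/2+(1+\sqrt2)\,n/\sqrt\delta$ (Theorem 4.2). Thus the bound $n/2+o(n)$ of [6] holds as soon as $\delta\to\infty$, and for linear minimum degree the error term is $O(\sqrt n)$.

Section 2 contains the lemmas that create and absorb cycles. Sections 3 and 4 prove the two results, and Section 5 discusses what remains open.

### Notation

We write $G+H$ for the union of two graphs. If $u$ and $v$ lie on a path $P$, then $P(u,v)$ is the subpath traversed from $u$ to $v$. Writing paths one after another means joining them by the edges between consecutive ends. Two subgraphs *meet* if they share a vertex. A *chord* of a cycle $C$ is an edge outside $E(C)$ with both ends on $C$. A vertex is *odd* or *even* according to its degree.

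The graphs $K_3$, $K_5$ and $K_5^-$ are called *exceptional*. Each has more than $(n-1)\lfloor n/2\rfloor$ edges, and has path number $\lceil n/2\rceil$.

## 2 Absorbing cycles

Part (i) of the next lemma was proved in [3] for cycles of length at most $5$. The case in which the path and the cycle share at most five vertices is treated in [13, Lemma 2.5]. For us it is essential that neither quantity is bounded. The proof applies Pósa's rotations [10] to two paths in turn, in the spirit of Thomason's lollipop method [12].

**Lemma 2.1.** *Let $P$ be a path and $C$ a cycle that are edge-disjoint and meet. Then $P+C$ can be decomposed into two paths in each of the following cases:*

*(i) $P$ contains at most three chords of $C$;*

*(ii) $P$ has exactly four edges and the length of $C$ is not $5$.*

*Proof.* Suppose that $P+C$ has no decomposition into two paths. Let $a$ and $b$ be the ends of $P$, and order $V(P)$ from $a$ to $b$. Write $v^-$ and $v^+$ for the predecessor and the successor of $v$ in this order. Let $z$ be the first vertex of $P$ on $C$, and let $y,y'$ be its neighbors on $C$. Let $L$ be the path $C-z$, whose ends are $y'$ and $y$.

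A *state* is a pair $(A,B)$ of edge-disjoint paths in $P+C$ such that:

- $A$ starts at $a$ and has vertex set $V(P(a,z))\cup V(C)$;
- $B$ starts at $b$ and has vertex set $V(P(z,b))$;
- exactly one edge of $P+C$, the *missing edge*, lies in neither path, and it joins the last vertex of $A$ to the last vertex of $B$.

If an end of the missing edge were outside one of the two paths, we could add the edge to that path and obtain a decomposition into two paths. Since $V(A)\cap V(B)=V(P)\cap V(C)$, we have the following.

$(\ast)$ *In every state, both ends of the missing edge lie on $P$ and on $C$. In particular, a missing edge that belongs to $P$ is a chord of $C$.*

Suppose that $A$ ends at $v$. To *rotate* $B$, add the missing edge to $B$ and delete the edge that follows $v$ on $B$. The result is again a state. Rotating $A$ is defined in the same way.

Start from $A=P(a,z)L(y',y)$ and $B=P(b,z)$, with missing edge $zy$. We rotate $B,A,B,A,B$ in this order, using $(\ast)$ before each step.

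1. The vertex $y$ lies on $P$. Put $p=y^-$. Then $p\neq z$, because $zy\notin E(P)$. After the rotation, $B=P(b,y)P(z,p)$, and the missing edge is $\alpha=py$.

2. The vertex $p$ lies on $L$. Let $u$ be its neighbor on $L$ in the direction of $y$. Since $py\notin E(C)$, the vertex $u$ is internal to $L$. After the rotation, $A=P(a,z)L(y',p)L(y,u)$, and the missing edge is $pu$.

3. The vertex $u$ lies on $P$, and there are two cases.
   - In the *low* case, $z<u<p$. Put $q=u^+$. After the rotation, $B=P(b,y)P(z,u)P(p,q)$.
   - In the *high* case, $u>y$. Put $q=u^-$. After the rotation, $B=P(b,u)P(p,z)P(y,q)$.

   In both cases the missing edge is $\beta=uq$, and $q\ne p$ because $pu\notin E(P)$.

4. The vertex $q$ lies on $L$. Let $r$ be its neighbor on $L$ in the direction of the edge $pu$. After the rotation, the missing edge is $qr$. We have $r\ne u$, because $uq\notin E(C)$. Also, $r$ lies on $L$ strictly between $q$ and one of $p,u$, so $r$ is internal to $L$.

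5. The vertex $r$ lies on $P$, and $r\notin\{z,y,u\}$. The descriptions of $B$ in step 3 show that the edge $\gamma$ following $r$ on $B$ belongs to $P$. More precisely,
$$\gamma=\begin{cases} rr^+ & \text{in the low case if } z<r<u,\\ rr^+&\text{in the high case if } y<r<q,\\ r^-r&\text{otherwise.}\end{cases}$$
   After the rotation, $\gamma$ is the missing edge.

By $(\ast)$, the edges $\alpha,\beta,\gamma$ are chords of $C$. They are distinct, since $\alpha$ and $\beta$ do not return to $B$ during these steps. Exchanging the roles of $y$ and $y'$ gives vertices $p',u',q',r'$ and three distinct chords $\alpha',\beta',\gamma'$ with the corresponding properties.

We first prove (i). Here $\{\alpha,\beta,\gamma\}=\{\alpha',\beta',\gamma'\}$. By symmetry assume that $y<y'$, so that $p'\ge y$ and $\alpha'\ne\alpha$.

We also have $\alpha'\ne\beta$. Indeed, in the low case both ends of $\beta$ precede $y$, and in the high case $\beta=u^-u$ with $u\ne y'$. Hence $\gamma=\alpha'=p'y'$. As $r\ne y'$, we get $r=p'$ and $\gamma=rr^+$. Since $r\ge y$, we are in the high case and $y<r<q$. Therefore
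$$y'\le q<u\qquad\text{and}\qquad\{\beta',\gamma'\}=\{\alpha,\beta\}.$$

Suppose that $\beta'=\alpha$. Then the primed process is in the low case, and $u'=p$. So $p$ is the neighbor of $p'$ on $L$ in the direction of $y'$. This means that $u=p'=r$, contrary to step 4.

Thus $\beta'=\beta$ and $\gamma'=\alpha$. Since $y'\le q<u$, the primed process is in the high case. In that case $\gamma'=r'(r')^+$ only if $r'>y'$. Hence $\gamma'=(r')^-r'$, and so $r'=y$. But $r'$ is internal to $L$. This contradiction proves (i).

Now we prove (ii). Write $P=v_1v_2v_3v_4v_5$. By (i), all four edges of $P$ are chords of $C$, so $z=v_1$. By step 1, both neighbors of $v_1$ on $C$ lie in $\{v_3,v_4,v_5\}$.

Suppose that one of them is $y=v_5$. Then $p=v_4$, and step 3 forces $u=v_2$ and $q=v_3$. The vertex $r$ lies on $P$, is different from $v_1$ and $v_5$, and is adjacent to $v_3$ on $C$. This is impossible, as $v_2v_3,v_3v_4\in E(P)$.

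So the neighbors of $v_1$ on $C$ are $v_3$ and $v_4$. By symmetry, the neighbors of $v_5$ on $C$ are $v_3$ and $v_2$. Taking $y=v_4$, we get $p=v_3$, $u=v_5$ and $q=v_4$. The only possibility for $r$ is then $v_2$. Hence $C=v_1v_3v_5v_2v_4v_1$ has length $5$, a contradiction. ∎

The next statement is due to Botler et al. [3]. We derive it from Lemma 2.1.

**Lemma 2.2.** *Let $K$ be an exceptional graph, and let $P$ be a path that meets $K$ and is edge-disjoint from it. Then $\mathrm{pn}(P+K)\le 1+\lfloor |V(K)|/2\rfloor$.*

*Proof.* A triangle has no chords, so Lemma 2.1(i) settles the case of $K_3$. The graph $K_5^-$ decomposes into a $5$-cycle and a path. Since $P$ contains at most one chord of this cycle, Lemma 2.1(i) applies again.

The graph $K_5$ decomposes into $5$-cycles $C_1$ and $C_2$, and $P$ contains no chord of either. Decompose $P+C_1$ into two paths. Each of them contains an edge of $C_1$, and one of them contains at most two such edges. That path meets $C_2$ and contains at most two chords of $C_2$, so it can absorb $C_2$ by Lemma 2.1(i). ∎

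### 2.1 Lovász's construction

Our cycles come from the following construction of Lovász [7]. We include the proof for completeness.

**Lemma 2.3.** *Let $x$ be a vertex of a graph $G$, let $Y\subseteq N_G(x)$, and let $G'=G-\{xy: y\in Y\}$. Suppose that every vertex of $N_G(x)$ is odd in $G'$. Then $G$ has a decomposition into $\mathrm{pn}(G')$ paths and cycles in which there are at most $|Y|/2$ cycles, all passing through $x$.*

*Proof.* Take a minimum path decomposition of $G'$. For each $v\in N_G(x)$, choose a path $P_v$ in it that ends at $v$. If $x$ lies on $P_v$, let $f(v)$ be the neighbor of $x$ on $P_v(v,x)$. Otherwise leave $f(v)$ undefined.

The edge $xf(v)$ determines the path $P_v$ and its end $v$, so $f$ is injective. Its values lie in $N_G(x)\setminus Y$. Hence the sequences $y,f(y),f(f(y)),\dots$, for $y\in Y$, are pairwise disjoint, have no repeated terms, and terminate.

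For every term $v$ of these sequences, add $xv$ to $P_v$, and delete $xf(v)$ from $P_v$ if $f(v)$ is defined. Now each edge of $G$ is covered exactly once.

A path through $x$ remains a path, because on each side of $x$ we at most reverse the order of the vertices. A path avoiding $x$ gains at most two edges. It becomes a cycle only if it gains two, and then its ends are the last terms of two of the $|Y|$ sequences. Each sequence contributes to at most one cycle. ∎

## 3 Sparse graphs

We now prove our main result. Note that subgraphs of sparse graphs are sparse.

**Theorem 3.1.** *Let $G$ be a connected graph with $n$ vertices in which every subgraph on $t\ge3$ vertices has at most $3t-5$ edges. Then $\mathrm{pn}(G)\le\lfloor n/2\rfloor$, or $G$ is isomorphic to $K_3$, $K_5$ or $K_5^-$.*

*Proof.* Let $G$ be a counterexample with as few edges as possible. The first part of the following claim is the reduction principle of [3]. The second part saves one more path.

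**Claim 1.** *Let $H$ be a subgraph of $G$ with a decomposition into $k\ge1$ paths. Let $G_0$ be obtained from $G-E(H)$ by discarding the isolated vertices, and put $n_0=|V(G_0)|$. Then*
$$\mathrm{pn}(G)\le k+\lfloor n_0/2\rfloor.$$
*Suppose in addition that one of the $k$ paths meets $G_0$ only in an end $z$ of that path, and that $z$ has degree $1$ in $G_0$. Then*
$$\mathrm{pn}(G)\le k-1+\lfloor n_0/2\rfloor.$$

*Proof.* By minimality, each non-exceptional component $K$ of $G_0$ decomposes into at most $\lfloor |V(K)|/2\rfloor$ paths. Take these together with the $k$ paths of $H$. Under the additional hypothesis, $z$ lies in a non-exceptional component and is an end of one of its paths. We join that path to the given path of $H$, which saves one path.

Now add the exceptional components of $G_0$ one at a time. Each such component $K$ meets $H$, because $G$ is connected. Hence $K$ meets one of the current paths. By Lemma 2.2, adding $K$ increases the number of paths by at most $\lfloor |V(K)|/2\rfloor$. ∎

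**Claim 2.** *$G$ has a decomposition into at most $\lfloor n/2\rfloor$ paths and cycles, of which at most two are cycles.*

*Proof.* By Theorem 1.2, the graph formed by the edges between even vertices of $G$ is nonempty. It is sparse, so it has a vertex $x$ of degree between $1$ and $5$. Let $Y$ be the set of even neighbors of $x$, and put $G'=G-\{xy:y\in Y\}$. Every vertex of $N_G(x)$ is odd in $G'$.

If $G'$ has no exceptional component, then $\mathrm{pn}(G')\le\lfloor n/2\rfloor$ by minimality. The claim then follows from Lemma 2.3, as $|Y|\le5$.

Suppose that $K$ is an exceptional component of $G'$. Every vertex of an exceptional graph has an even neighbor, so $x\notin V(K)$. As $G$ is connected, $K$ contains a vertex $a\in Y$, and $a$ is odd in $K$. Thus $K\simeq K_5^-$. Let $b$ be the other odd vertex of $K$. The only edges of $G$ leaving $K$ are $xa$ and possibly $xb$.

Let $H$ consist of $K$ and, if it exists, the edge $xb$. Decompose $K$ into a $5$-cycle and a path $W$ from $a$ to $b$. The cycle, together with $xb$ if present, decomposes into two paths. Apply the second part of Claim 1 with $k=3$, the path $W$, and $z=a$. Since $n_0\le n-4$, we get
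$$\mathrm{pn}(G)\le 2+\lfloor (n-4)/2\rfloor=\lfloor n/2\rfloor,$$
a contradiction. ∎

Among the decompositions described in Claim 2, choose $\mathcal D$ with as few cycles as possible. It contains a cycle, since $G$ is a counterexample. Let $C$ be a shortest cycle in $\mathcal D$, and let $\ell$ be its length. Let $\mathcal B$ be the set of elements of $\mathcal D\setminus\{C\}$ that meet $C$, and put $j=|\mathcal B|$. At most one element of $\mathcal B$ is a cycle. By the choice of $\mathcal D$,
$$\text{for no } B\in\mathcal B \text{ can } B+C \text{ be decomposed into two paths.}\tag{1}$$

**Claim 3.** *Every $B\in\mathcal B$ contains at least four chords of $C$.*

*Proof.* If $B$ is a path, this follows from (1) and Lemma 2.1(i).

If $B$ is a cycle with $V(B)\subseteq V(C)$, then all its edges are chords. There are at least $\ell$ of them by the choice of $C$, and $\ell\ge4$ because $C$ has a chord.

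Finally, let $B$ be a cycle with a vertex $w\notin V(C)$. Split $w$ into two vertices of degree $1$, so that $B$ becomes a path $P$ containing the same chords of $C$. If there are at most three of these chords, Lemma 2.1(i) decomposes $P+C$ into two paths. The two copies of $w$ are the only odd vertices of $P+C$, so they lie on different paths of this decomposition. Identifying them gives a decomposition of $B+C$ into two paths, contrary to (1). ∎

**Claim 4.** *We have $\ell=2j+3$. Each element of $\mathcal B$ contains four or five chords of $C$, and at most one element contains five.*

*Proof.* Let $H$ be the union of $C$ and the elements of $\mathcal B$. We first check that $H$ decomposes into $j+2$ paths. This is clear if $\mathcal B$ contains no cycle. If $\mathcal B$ contains a cycle $C'$, delete from each of $C$ and $C'$ one edge at a common vertex. The two deleted edges form a path, so $C+C'$ decomposes into three paths, as required.

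All vertices of $C$ are isolated in $G-E(H)$. By Claim 1,
$$\lfloor n/2\rfloor<\mathrm{pn}(G)\le j+2+\lfloor (n-\ell)/2\rfloor,$$
and hence $2j\ge \ell-3$.

On the other hand, $C$ has at most $(3\ell-5)-\ell=2\ell-5$ chords, because $G$ is sparse. Claim 3 gives $4j\le 2\ell-5$, and hence $2j\le\ell-3$. Thus $\ell=2j+3$, and $C$ has at most $4j+1$ chords. The rest follows from Claim 3. ∎

**Claim 5.** *$C$ is a Hamiltonian cycle of $G$.*

*Proof.* Suppose not. Since $G$ is connected, some $B\in\mathcal B$ has a vertex outside $C$.

We may choose $B$ so that all other elements of $\mathcal B$ are paths. Indeed, suppose that $\mathcal B$ contains a cycle with all its vertices on $C$. That cycle contains at least $\ell$ chords, so Claim 4 gives $\ell\le5$ and $j\le1$. It is then the only element of $\mathcal B$, which is impossible. So if $\mathcal B$ contains a cycle, that cycle has a vertex outside $C$, and we take it as $B$.

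We shall find a nontrivial subpath $B_0$ of $B$ with the following two properties:

- $B_0$ meets $C$ only in one of its ends, say $z$;
- $(B-E(B_0))+C$ decomposes into three paths, one of which ends at $z$ and has all its vertices on $C$.

Note that $C$ alone decomposes into two paths ending at any prescribed vertex. There are three cases.

*Case 1: $B$ is a cycle.* Let $B_0$ be an edge $wz$ of $B$ with $w\notin V(C)$ and $z\in V(C)$. Then $B-wz$ is a path, and we split $C$ into two paths ending at $z$.

*Case 2: $B$ is a path with an end outside $C$.* Let $B_0$ run from that end to the first vertex $z$ of $B$ on $C$. The rest of $B$ is a path, and we again split $C$ at $z$.

*Case 3: $B$ is a path with both ends on $C$.* Consider the maximal initial subpath and the maximal final subpath of $B$ whose vertices all lie on $C$. They are disjoint, and their edges are chords of $C$. By Claim 4, one of them, say $Q$, has at most two edges.

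Let $B_0=zw$ be the edge by which $B$ leaves $Q$, where $z\in V(Q)$ and $w\notin V(C)$. Then $B-zw$ consists of $Q$ and one other path. If $Q$ is a single vertex, split $C$ at $z$. Otherwise Lemma 2.1(i) decomposes $Q+C$ into two paths. One of them ends at $z$, since $z$ has degree $3$ in $Q+C$, and both have all their vertices on $C$.

In all three cases, let $H$ be the union of $C$, the graph $B-E(B_0)$, and the other $j-1$ elements of $\mathcal B$. We have decomposed $H$ into $j+2$ paths. In $G-E(H)$, the vertex $z$ has degree $1$ and all other vertices of $C$ are isolated. The second part of Claim 1 now gives
$$\mathrm{pn}(G)\le j+1+\left\lfloor\frac{n-\ell+1}{2}\right\rfloor=\frac{\ell-1}{2}+\left\lfloor\frac{n-\ell+1}{2}\right\rfloor=\left\lfloor\frac n2\right\rfloor,$$
a contradiction. ∎

We can now finish the proof. By Claims 4 and 5, we have $n=\ell=2j+3$, and $G$ is the union of $C$ and the elements of $\mathcal B$. Each of these elements has four or five edges.

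If $j=0$, then $G\simeq K_3$. If $j=1$, then $G$ has five vertices and nine or ten edges, so it is $K_5^-$ or $K_5$. Therefore $j\ge2$ and $\ell\ge7$.

By Claim 4, some $B\in\mathcal B$ has exactly four edges. It is a path, because every cycle of $\mathcal D$ has length at least $\ell$. Lemma 2.1(ii) decomposes $B+C$ into two paths, contrary to (1). ∎

**Corollary 3.2.** *Let $G$ be a connected graph with $n$ vertices that is not exceptional. Then $\mathrm{pn}(G)\le\lfloor n/2\rfloor$ in each of the following cases:*

*(a) $G$ contains no subdivision of $K_5$;*

*(b) $G$ is $3$-degenerate;*

*(c) every subgraph of $G$ has average degree less than $14/3$.*

*Proof.* It suffices to check that $G$ is sparse. Consider a subgraph on $t\ge3$ vertices. In case (a) it has at most $3t-6$ edges by a theorem of Mader [9]. In case (b) the same bound follows by repeatedly deleting a vertex of degree at most $3$. In case (c), for $t\ge6$ it has fewer than $7t/3\le 3t-4$ edges, while for $3\le t\le5$ we have $\binom t2\le 3t-5$. ∎

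Case (a) contains the planar graphs, the $K_5$-minor-free graphs and the graphs with treewidth at most $3$.

Sparse graphs may also have arbitrarily large treewidth and maximum degree without being $3$-degenerate. For example, take any $4$-edge-connected $4$-regular graph, and add a vertex adjacent to any nonempty set of its vertices that omits at least two of them. The resulting graph is sparse, because a proper subset of $s\geq1$ vertices of the original graph spans at most $2s-2$ edges.

## 4 Graphs with large minimum degree

Without sparsity, Lemma 2.3 may produce many cycles. As in [4, 5], we turn them into paths at some additional cost. The next lemma shows that this cost is sublinear in the number of cycles.

**Lemma 4.1.** *If $G$ is the union of $q$ edge-disjoint cycles through a common vertex $x_0$, then $\mathrm{pn}(G)\le q+\sqrt q$.*

*Proof.* We use induction on $q$, the case $q=0$ being trivial. We grow a path $R=x_0x_1\cdots x_i$ while classifying the cycles as *active*, *opened* or *discarded*. Initially $i=0$ and all cycles are active. We maintain three properties:

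- every active cycle contains $x_i$;
- at least $i$ cycles are opened, and they contain all edges of $R$;
- the edges of the opened cycles outside $R$ are decomposed into as many paths as there are opened cycles.

At stage $i$, first discard every active cycle in which both neighbors of $x_i$ lie on $R$. These neighbors belong to $\{x_0,\dots,x_{i-2}\}$ and are distinct for distinct cycles. So no cycle is discarded when $i=0$, and at most $\lfloor (i-1)/2\rfloor$ are discarded when $i\ge1$. If no active cycle remains, stop.

Otherwise, for each active cycle $C$ choose a neighbor $y(C)$ of $x_i$ on $C$ that is not on $R$. Take a longest sequence $C_1,\dots,C_s$ of distinct active cycles such that
$$y(C_{k+1})\notin V(C_k)\qquad\text{for }1\le k<s.$$
Every other active cycle contains $y(C_1)$, since otherwise it could be placed at the start of the sequence.

Extend $R$ to $x_{i+1}=y(C_1)$, and declare $C_1,\dots,C_s$ opened. Their remaining edges are decomposed into the $s$ paths
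$$C_k-x_iy(C_k)+x_iy(C_{k+1})\quad(1\le k<s)\qquad\text{and}\qquad C_s-x_iy(C_s).$$
Thus the three properties are preserved.

Suppose that the process stops at stage $t\ge1$, with $q'$ discarded cycles. Then
$$q'\le\sum_{i=1}^{t}\left\lfloor\frac{i-1}{2}\right\rfloor\le\frac{(t-1)^2}{4}.$$
It follows that $q\ge q'+t\ge(\sqrt{q'}+1)^2$. The opened cycles decompose into $q-q'+1$ paths, including $R$. The discarded cycles all contain $x_0$, so by induction
$$\mathrm{pn}(G)\le (q-q'+1)+q'+\sqrt{q'}\le q+\sqrt q.\qquad∎$$

**Theorem 4.2.** *Let $G$ be a graph with $n$ vertices, $g$ of which are even. If every even vertex has degree at least $\delta\ge1$, then*
$$\mathrm{pn}(G)\le\frac n2+(1+\sqrt2)\sqrt{\frac{ng}{\delta}}.$$

*Proof.* We construct graphs $G_0=G,G_1,\dots,G_m$. Every even vertex of $G_i$ will be a vertex of $G$ with the same incident edges as in $G$. Let $g_i$ be the number of even vertices of $G_i$. We stop when $g_m=0$.

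Suppose that $g_i>0$. Each even vertex of $G_i$ has at least $\delta$ neighbors in $V(G)$. Hence some $x\in V(G)$ has $k_i\ge g_i\delta/n$ even neighbors in $G_i$. Delete the $k_i$ edges from $x$ to these neighbors. If $x$ is then even, attach a new leaf to it. Call the resulting graph $G_{i+1}$.

In $G_{i+1}$, the vertex $x$ and all its present and former neighbors in $G_i$ are odd. Therefore the required property is preserved, and $g_{i+1}\le g_i-k_i$.

Apply Lemma 2.3 at $x$ to restore the deleted edges. This gives $\mathrm{pn}(G_{i+1})$ paths and cycles, with at most $k_i/2$ cycles, all through $x$. Apply Lemma 4.1 to these cycles. Then delete the new leaf, if there is one, which does not increase the number of paths. We obtain
$$\mathrm{pn}(G_i)\le \mathrm{pn}(G_{i+1})+\sqrt{k_i/2}.$$

The graph $G_m$ has at most $n+m$ vertices, all of them odd. By Theorem 1.1,
$$\mathrm{pn}(G)\le\frac n2+\sum_{i=0}^{m-1}\left(\frac12+\sqrt{\frac{k_i}{2}}\right)\le\frac n2+\frac{1+\sqrt2}{2}\sum_{i=0}^{m-1}\sqrt{k_i}.$$
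Finally,
$$\sqrt{k_i}=\frac{k_i}{\sqrt{k_i}}\le\sqrt{\frac n\delta}\cdot\frac{g_i-g_{i+1}}{\sqrt{g_i}}\le2\sqrt{\frac n\delta}\,\bigl(\sqrt{g_i}-\sqrt{g_{i+1}}\bigr).$$
Summing over $i$ completes the proof. ∎

**Corollary 4.3.** *For every $\varepsilon>0$, every graph with $n$ vertices and minimum degree at least $6/\varepsilon^2$ has path number at most $(1/2+\varepsilon)n$.*

*Proof.* Apply Theorem 4.2, using $g\le n$ and $(1+\sqrt2)^2<6$. ∎

## 5 Concluding remarks

The bound $\lfloor n/2\rfloor$ in Theorem 3.1 is best possible, as is shown by any tree whose vertices are all odd. Conjecture 1 itself remains open. Theorem 4.2 is only approximate, and Theorem 3.1 does not cover all graphs with treewidth $4$ or with maximum degree $5$, so it does not replace the results of [8] and [2].

Sparsity enters the proof of Theorem 3.1 in just two places. It supplies a vertex of degree at most $5$ in Claim 2, and it bounds the number of chords of $C$ in Claim 4. The theorem therefore holds, with the same proof, for every connected $5$-degenerate graph in which each cycle of length $\ell$ has at most $2\ell-5$ chords.

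The coefficient $3$ in the definition of sparse graphs comes from the four chords given by Lemma 2.1. It would be interesting to know whether a path that cannot absorb a long cycle it meets must contain six, or even eight, of its chords. We have not been able to prove this. These are the numbers that the count in Claim 4 would require for $4$-degenerate and $5$-degenerate graphs, respectively.
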